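# Exact order and tunnel splittings of the singlet levels of four-sublattice antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical analysis of a biquadratic four-spin model predicts that the low singlets of four-sublattice antiferromagnets have degeneracies $\ldots,2,1,1,2,\ldots$. We prove this pattern, with its symmetry labels, for the Heisenberg Hamiltonian itself, provided a dimensionless measure of the nonuniformity of the exchange is below an absolute constant. The constant depends on neither the cluster size nor the spin, although the splittings are exponentially small in both. For the biquadratic model the pattern is exact for every spin. We also find the tunnel splittings of the collinear clusters, including the prefactor, and bound the effect of all higher orders on their exponent.

---

When can the order of two levels be trusted, if their spacing is exponentially smaller than the terms dropped in computing it? Henley and Zhang [1] explained the singlet clusters that Lecheminant *et al.* [2] found on the triangular lattice. They kept the second-order (biquadratic) interaction among four rigid sublattice spins and quantized it semiclassically, leaving the tunneling prefactor open. Zhang *et al.* [3] derived that interaction systematically and confirmed the pattern on a 32-site fcc cluster. The four-spin model has also been solved in closed form for small spins [4]. These works do not control the omitted terms, and in spin tunneling a small term of higher degree can be a singular perturbation [5]. Below we keep every order.

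The Hamiltonian is
$$H=\sum_{i<j}J_{ij}\,\mathbf s_i\cdot\mathbf s_j \tag{1}$$
on a periodic cluster of a Bravais lattice, with $N$ spins of length $s$ and translation-invariant couplings. The sublattices $\mathcal L_1,\dots,\mathcal L_4$ are the cosets of a group of translations, with quotient $\mathbb Z_2\times\mathbb Z_2$. We assume a threefold rotation symmetry $\mathcal R$ that permutes $\mathcal L_2,\mathcal L_3,\mathcal L_4$ cyclically.

The sublattice spins $\mathbf S_\alpha$ have lengths $S_\alpha\le n/2$, where $n=Ns/2\ge2$. Let $\mathcal V$ be the space in which all four are maximal, and $\mathcal V_0$ its singlet subspace, of dimension $n+1$.

Let $\bar J$ be the mean coupling between sites of different sublattices, and put $M_{ij}=J_{ij}-\bar J$. On singlets, $H$ is a constant plus $H_0+V$, where
$$H_0=-\sum_{i<j}^{\rm same}M_{ij}(s^2-\mathbf s_i\cdot\mathbf s_j),\qquad V=\sum_{i<j}^{\rm diff}M_{ij}\,\mathbf s_i\cdot\mathbf s_j . \tag{2}$$
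The sums run over pairs on the same and on different sublattices. By symmetry, $\sum_{j\in\mathcal L_\beta}M_{ij}=0$ for $i\notin\mathcal L_\beta$.

The operator $H_0$ vanishes on $\mathcal V$ and commutes with every $\mathbf S_\alpha$. With $p=\sum_\alpha(n/2-S_\alpha)$, we assume $H_0\ge\Delta p$ for some $\Delta>0$. Let $\Delta'\ge\Delta$ be the largest eigenvalue of $H_0$ at $p=1$. Our parameter is
$$\lambda=\frac{\mu\Delta'}{\Delta^2},\qquad \mu^2=s^2\sum_{i<j}^{\rm diff}M_{ij}^2 . \tag{3}$$

Call a level $A$ if it is nondegenerate with $\mathcal R=1$, and $E$ if it is a doublet with $\mathcal R=\omega,\omega^2$, where $\omega=e^{2\pi i/3}$. If a reflection symmetry exchanges just two sublattices, $A_1$ and $A_2$ denote even and odd levels. Otherwise the subscripts are to be ignored.

**Theorem I.** *There is an absolute constant $\lambda_0>0$ such that, for all $N$ and $s$ and all $0<\lambda\le\lambda_0$, the $n+1$ lowest singlets of (1) have zero wavevector and form the following sequence of strictly increasing levels:*
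$$\begin{aligned}n\text{ even:}&\quad A_1,E,E,A_2,\ A_1,E,E,A_2,\ \dots\\ n\text{ odd:}&\quad E,A_1,A_2,E,\ E,A_1,A_2,E,\ \dots\end{aligned} \tag{4}$$

**Theorem II.** *Fix $l\ge0$, and let $\delta_l$ be the distance between the $(l+1)$th $A$ level and the $(l+1)$th $E$ level. There is $\lambda_l>0$ such that, for $0<\lambda\le\lambda_l$ and $n\to\infty$,*
$$\delta_l=\frac{16}{3\sqrt3}\,\tilde K\,n^4\,3^{-n}\,\frac{(64n^2/27)^l}{(l!)^2}\,\exp[O(\lambda n)+o(1)] . \tag{5}$$
*Here $\tilde K$ is the biquadratic coupling (10), and the error bounds are uniform in the cluster and the couplings. Successive pairs of this kind lie $2\tilde Kn^3[1+O(\lambda)+o(1)]$ apart.*

In view of (5), a direct norm estimate of the omitted terms would require $\lambda$ to be exponentially small in $n$. Two families show what is gained. Throughout, $C$ denotes an absolute constant that may change from line to line.

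(i) Suppose no coupling acts within a sublattice and $\bar J>0$. One may take $\Delta=\bar Jn/4$, and $\Delta'=\bar Jn/2$. Then $\lambda=4\sqrt6\,\sigma/\bar J$, where $\sigma$ is the rms deviation of the intersublattice couplings from $\bar J$. A fixed relative spread is thus allowed at every size, even for $s=1/2$. For the 16-site triangular $J_1$–$J_2$ model, $\sigma/\bar J=|J_1-J_2|/(J_1+J_2)$, so one interval of $J_2/J_1$ is covered for all $s$.

(ii) In the type I fcc model ($J_1>0>J_2$, $N=4L^3$, $L\ge2$), each sublattice is a simple cubic ferromagnet. On a cube of side $L$, $\sum_{\langle ij\rangle}(s^2-\mathbf s_i\cdot\mathbf s_j)\ge s(n/2-S_\alpha)/(CL^2)$ [6]. For $J_1\le|J_2|$ we also have $\Delta'\le Cs|J_2|$ and $\mu\le CsJ_1L^{3/2}$. Theorem I therefore holds for all $s$ when $J_1/|J_2|\le N^{-11/6}/C$.

***Reduced Hamiltonian to all orders —*** We first show that
$$V^2\le C\mu^2(p+1)^2 . \tag{6}$$
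Let $O^{ab}_{\alpha\beta}=\sum_{i\in\mathcal L_\alpha,\,j\in\mathcal L_\beta}M_{ij}s_i^as_j^b$ and $Z=\sum_{\alpha<\beta}\sum_{ab}(O^{ab}_{\alpha\beta})^2$, so that $V^2\le18Z$. The operator $Z$ is invariant under independent rotations of the sublattices. Its norm at given $p$ is therefore attained on a state $\psi$ with all $S^z_\alpha=S_\alpha$. In such a state the deviations $n_i=s-s_i^z$ add up to $p$.

Because the rows and columns of each block of $M$ sum to zero, we may replace $s_i^z$ by $-n_i$. Each $o_i\in\{s_i^+,s_i^-,n_i\}$ has the form $F\sqrt{2sn_i}$ or $\sqrt{2sn_i}\,F$, with $F$ an on-site operator of norm at most 1. Let $\phi$ be a unit vector with at most $p+2$ deviations. Moving each square root onto $\phi$ or $\psi$ gives
$$\sum_{ij}|\langle\phi|o_io'_j|\psi\rangle|^2\le4s^2(p+2)^2 .$$
The Cauchy–Schwarz inequality now yields (6).

Consider $H(\theta)=H_0+\theta V$ for complex $\theta$. By (6), $\|V(H_0-z)^{-1}\|\le C\mu/\Delta$ both for $|z|=\Delta/2$ and for real $z\le-\Delta/2$. Hence, for $|\theta|\le\Delta/(C\mu)$, the spectral projector $P(\theta)$ of the disc $|z|<\Delta/2$ is analytic and lies within $1/2$ of the projector $P$ onto $\mathcal V$. For real $\theta$ there is no spectrum below the disc.

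Bloch's effective Hamiltonian [7] on $\mathcal V$,
$$H_{\rm eff}(\theta)=\theta\,PVP(\theta)P\,[PP(\theta)P]^{-1}=\sum_k\theta^kH_k ,$$
is similar to $H(\theta)$ on the range of $P(\theta)$, through a map that commutes with all symmetries. Its norm is at most $C\Delta$, so Cauchy's estimate gives
$$\|H_k\|\le C\Delta\,(C\mu/\Delta)^k . \tag{7}$$

Say that an operator has *rank at most $\rho$* if, under independent rotations of the four sublattices, it is a sum of irreducible tensors with $\ell_1+\dots+\ell_4\le\rho$. Each term of $H_k$ is a product of $k$ factors $V$ and functions of $H_0$. Thus $H_k$ has rank at most $2k$.

The low orders are those of Refs. [1,3]. The part $V_{\alpha\beta}$ of $V$ joining two sublattices maps $\mathcal V$ to states with $S_\alpha=S_\beta=n/2-1$, again because of the vanishing row and column sums. Hence $H_1=0$ and $H_2=-\sum_{\alpha<\beta}PV_{\alpha\beta}H_0^{-1}V_{\alpha\beta}P$.

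By rank and rotation invariance, each term is quadratic in $Q=(\mathbf S_\alpha+\mathbf S_\beta)^2$. It vanishes at pair spins $n$ and $n-1$, which the intermediate states cannot have. So
$$PV_{\alpha\beta}H_0^{-1}V_{\alpha\beta}P=\kappa\,\frac{[n(n+1)-Q][n(n-1)-Q]}{n^2(n-1)^2}. \tag{8}$$
In the state with $\mathcal L_\alpha$ up and $\mathcal L_\beta$ down, $\langle Q\rangle=n$ and $\langle Q^2\rangle=2n^2$, so the fraction has mean 1. Thus $\kappa$ is the mean of the left side in that state. There $\langle V_{\alpha\beta}^2\rangle=\mu^2/6$, and therefore $\kappa\ge\mu^2/(12\Delta')$.

On $\mathcal V_0$ define
$$c=n(n+2),\qquad X_a=(\mathbf S_1+\mathbf S_{a+1})^2/c,\qquad q=X_1^2+X_2^2+X_3^2 . \tag{9}$$
The $X_a$ are nonnegative and sum to 1, so $0\le q\le1$. Up to constants,
$$H_2=-\tilde K\sum_{\alpha<\beta}(\mathbf S_\alpha\cdot\mathbf S_\beta)^2=-\tfrac12\tilde Kc^2q,\qquad \tilde K=\frac{4\kappa}{n^2(n-1)^2}. \tag{10}$$
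For the triangular model this is the $\tilde K$ of Ref. [1]. Collecting the higher orders,
$$H_{\rm eff}(\theta)=-\tfrac12\theta^2\tilde Kc^2\,[\,q+B(\theta)+{\rm const}\,]. \tag{11}$$
Here $B=\sum_\rho B_\rho$, and $B_\rho$ has rank at most $\rho$ and commutes with the total spin and the lattice symmetries. Since $\tilde Kc^2/2\ge\mu^2/(6\Delta')$ and $\mu/\Delta\le\lambda$, Eq. (7) gives, for any fixed $\Lambda\ge1$,
$$\|B\|_\Lambda\equiv\sum_\rho\Lambda^\rho\|B_\rho\|\le C_\Lambda|\theta|\lambda\qquad\text{when }|\theta|\lambda\le1/C_\Lambda . \tag{12}$$

***Level order of the biquadratic model —*** We use two bases of $\mathcal V_0$.

In the first, $|j\rangle$ with $0\le j\le n$, the pairs (12) and (34) both have spin $j$, and $X_1=j(j+1)/c$. The vector $\mathbf T_{12}=\mathbf S_1-\mathbf S_2$ changes the pair spin by $\pm1$. Its squared reduced matrix element between $j-1$ and $j$ is $j[(n+1)^2-j^2]$ [8]. On singlets $D\equiv X_2-X_3=\mathbf T_{12}\cdot\mathbf T_{34}/c$, which has zero diagonal and
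$$\langle j|D|j-1\rangle=d_j=\frac{j[(n+1)^2-j^2]}{c\sqrt{4j^2-1}}\le\frac1{\sqrt3},\qquad q=X_1^2+\tfrac12(1-X_1)^2+\tfrac12D^2 . \tag{13}$$
Each component of $\mathbf T_{12}$ has norm at most $\sqrt{c\,d_j}$ between pair spins $j-1$ and $j$.

For the second basis, represent $\mathcal V$ by polynomials of degree at most $n$ in each of $x_1,\dots,x_4$, with
$$S^+=\partial,\qquad S^z=n/2-x\partial,\qquad S^-=nx-x^2\partial .$$
Writing $x_{\alpha\beta}=x_\alpha-x_\beta$, the singlets are the forms of degree $n$ in
$$\xi_1=x_{12}x_{34},\qquad \xi_2=x_{13}x_{42},\qquad \xi_3=x_{14}x_{23},\qquad \xi_1+\xi_2+\xi_3=0 .$$
Translations fix every $\xi_a$, so these states have zero wavevector.

One has $cX_1=n(n+1)-nx_{12}(\partial_1-\partial_2)-x_{12}^2\partial_1\partial_2$. Applying this to monomials in $\xi_2,\xi_3$ gives the case $\nu=0$ of
$$cX_1=-\nabla\xi_2\xi_3\nabla+\nu(\xi_2-\xi_3)\nabla,\qquad \nabla=\frac{\partial}{\partial\xi_2}-\frac{\partial}{\partial\xi_3}. \tag{14}$$
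We allow any $\nu\ge0$, as in the differential realization of the Racah algebra [9]. The operators $X_2,X_3$ follow by cyclic permutation, and $q=\sum X_a^2$ as before.

Put $\xi_a=\omega^{a-1}u+\omega^{1-a}v$ and $e_k=u^kv^m$, with $m=n-k$. Orient $\mathcal R$ so that it sends $\xi_a$ to $\xi_{a+1}$. Then $\mathcal Re_k=\omega^{k-m}e_k$, and exchanging sublattices 3 and 4 sends $e_k$ to $(-1)^ne_m$. Equation (14) becomes $3cX_1=c+3\nu n+W_++W_-$, where
$$W_+e_k=-m(n+k+2+3\nu)\,e_{k+1}+k(k-1)\,e_{k-2},$$
and $W_-$ is obtained by interchanging $u$ and $v$. In $X_2$ and $X_3$ the $W_\pm$ acquire conjugate cube roots of unity. Hence $3c^2q=(c+3\nu n)^2+G$, with $G=W_+W_-+W_-W_+$ given by
$$\begin{aligned}Ge_k=G_ke_k&-2m(m-1)(m-2)(n+k+3+3\nu)\,e_{k+3}\\&-2k(k-1)(k-2)(n+m+3+3\nu)\,e_{k-3}.\end{aligned} \tag{15}$$
The diagonal entry $G_k$ is a quartic polynomial in $k,m,\nu$, equal to $9\nu^2(2km+n)+O(\nu)$ at fixed $n$.

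In each sector of $\mathcal R$, (15) is tridiagonal with negative off-diagonal entries, so its spectrum is real and simple. The sectors $\omega$ and $\omega^2$ have the same spectrum, by $u\leftrightarrow v$.

Next, no eigenvalue can be threefold. Suppose $f$ vanishes to order exactly $r\ge2$ at $\xi_1=0$. By (14), $X_1$ does not lower that order. The operators $cX_2$ and $cX_3$ multiply the leading term by $-r(r+\nu)\xi_3/\xi_1$ and $-r(r+\nu)\xi_2/\xi_1$. Since $\xi_2^2+\xi_3^2\ne0$ there, $qf$ vanishes to order exactly $r-2$, and $f$ is not an eigenvector. Every eigenspace thus has dimension at most two.

It follows that $A$ and $E$ levels never cross as $\nu$ varies, and we may read off their order at $\nu\to\infty$. There $q$ decreases with $|k-m|$, which runs over $0,2,4,\dots$ or $1,3,5,\dots$. The value 0 gives one $A$ level, a nonzero multiple of 3 gives two, and any other value gives one $E$. This is (4) without subscripts.

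For the subscripts, let $k_0$ be the least $k$ in the sector $\mathcal R=1$. By Sturm's oscillation theorem, the $i$th eigenvector from the top ($i=0,1,\dots$) has $(n-2k_0)/3-i$ sign changes. Its parity under $k\leftrightarrow m$ is therefore $(-1)^{n-i}$, and its parity under the reflection is $(-1)^i$. So *the biquadratic model obeys (4) exactly, for every $n$*. From now on $\nu=0$.

***Rigidity of the multiplicities —*** To show that $B$ creates no crossing, we bound it in norms other than the Hilbert norm.

**Lemma 1.** *An operator $O$ on $\mathcal V$ of rank at most $\rho$ is a linear combination of words of length at most $\rho$ in the operators $S^a_\alpha/n$. The absolute values of the coefficients sum to at most $C^\rho\|O\|$.*

*Proof.* Each tensor type $(\ell_1,\dots,\ell_4)$ with $\ell_\alpha\le n$ occurs once, and is spanned by the rotated copies $\tau_g$ of $\tau=\prod_\alpha(S_\alpha^+)^{\ell_\alpha}$. In the normalized trace inner product,
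$$\|\tau\|_2^2=\prod_\alpha\frac{(\ell_\alpha!)^2}{n+1}\binom{n+\ell_\alpha+1}{2\ell_\alpha+1}\ge(n/C)^{2\sum\ell_\alpha},$$
where we used $n!/(n-\ell)!\ge(n/e)^\ell$. By Schur orthogonality, the component of $O$ of this type is
$$\prod_\alpha(2\ell_\alpha+1)\int dg\;\tau_g\,\frac{\langle\tau_g,O\rangle}{\|\tau\|_2^2}.$$
Now use $|\langle\tau_g,O\rangle|\le\|\tau\|_2\|O\|$, expand $\tau_g$ in words, and sum over the at most $5^\rho$ types. ∎

**Lemma 2.** *There are absolute constants $\Lambda$ and $\epsilon>0$ with the following property. Let $B$ commute with the total spin and satisfy $\|B\|_\Lambda\le\epsilon$; it need not be Hermitian. Then every eigenspace of $q+B$ on $\mathcal V_0$ has dimension at most two, and meets each sector of $\mathcal R$ in dimension at most one.*

*Proof.* Any eigenvalue $e$ has $|e|\le2$. We construct two norms $|\cdot|$ on $\mathcal V$ in which all $S_\alpha^a/n$ are bounded by an absolute constant. By Lemma 1, $|Bf|\le|f|/2$ in both norms for suitable $\Lambda$ and $\epsilon$. Hence no subspace on which $|(q-e)f|\ge|f|$ can contain an eigenvector.

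*First norm.* Let $|f|=\|\Gamma f\|$, where $\Gamma=\gamma(j_{12})\gamma(j_{34})$ is a function of the two pair spins and $\gamma(j)/\gamma(j-1)=\sqrt{3/d_j}$. The pair spin vectors commute with $\Gamma$. After conjugation by $\Gamma$, a component of $\mathbf T_{12}$ or $\mathbf T_{34}$ has a raising part of norm at most $\sqrt{3c}$ and a lowering part of norm at most $\sqrt c/3$. So the spins are bounded as required.

On singlets, $\Gamma D\Gamma^{-1}=3U+D'$, where $U|j-1\rangle=|j\rangle$ and $\|D'\|\le1/9$. Then (13) gives
$$\|\Gamma q\Gamma^{-1}-\tfrac92U^2\|\le\tfrac32 .$$
The shift $U^2$ is isometric on vectors with no component at $j=n-1$ or $n$. For these, $|(q-e)f|\ge(\tfrac92-\tfrac32-2)|f|=|f|$. They form a subspace of codimension two, which proves the first claim.

*Second norm.* Take $x^0=(0,1,\omega,\omega^2)$, constants $w'\ge w\ge1$, and
$$|f|=\max_{k_1,\dots,k_4}\frac{|\partial_1^{k_1}\cdots\partial_4^{k_4}f(x^0)|}{(nw)^{k_1}(nw')^{k_2+k_3+k_4}} .$$
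In this norm $\partial_1$ is bounded by $nw$, and the other $\partial_\alpha$ by $nw'$. With $y=x_\alpha-x^0_\alpha$, the operators $y\partial_\alpha$ and $ny-y^2\partial_\alpha$ are bounded by $n$. So the spins are bounded by $Cnw'$.

For a singlet, the three equations $\mathbf S_{\rm tot}f=0$ give
$$\Big|\sum_\alpha(x^0_\alpha)^a\,\partial_\alpha f\Big|\le Cn|f|,\qquad a=0,1,2,$$
with $C$ independent of $w$ and $w'$. Inverting the Vandermonde matrix of $1,\omega,\omega^2$ yields $|\partial_\alpha f|\le C_1nw|f|$ for $\alpha\ge2$, with $C_1\geq1$ absolute. Choose $w'=2C_1w$. The maximum defining $|f|$ then cannot occur at $k_\alpha\ge1$ for any $\alpha\ge2$, since that would give $|\partial_\alpha f|\ge nw'|f|$.

At $(x_2,x_3,x_4)=(1,\omega,\omega^2)$ one has $e_k=\pm(\omega-\omega^2)^nx_1^k$. For $f=\sum f_ke_k$, the norm is therefore proportional to $\max_kk!\,|f_k|/(nw)^k$.

In this norm the last term of (15) shifts the weighted coefficients by three places and multiplies each by a factor of modulus at least $2n^4w^3$. The other terms are bounded by $Cn^4$. So $|(q-e)f|\ge|f|$ whenever $f_0=f_1=f_2=0$, once $w$ is a large enough absolute constant. Within a sector of $\mathcal R$ this is at most one linear condition, which proves the second claim. ∎

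*Proof of Theorem I.* Choose $\lambda_0$ so that (12) gives $\|B(\theta)\|_\Lambda\le\epsilon$ for $0\le\theta\le1$. For these $\theta$, the operator $q+B(\theta)$ is diagonalizable with real spectrum, by (11). The sectors $\omega$ and $\omega^2$ have equal spectra, because $H(\theta)$ is a real matrix.

Lemma 2 forbids two levels of one sector to meet. It also forbids an $A$ level to meet an $E$ level. By continuity, the order and labels at $\theta=1$ are those at $\theta=0$, which are (4). ∎

***Collinear wells and tunnel splittings —*** We now prove (5) for the biquadratic model, by a discrete version of Herring's formula and the WKB method [10]. Here $l$ is fixed and $n\to\infty$, and implied constants may depend on $l$.

Put $h=1-q=\sum_aX_a(1-X_a)$. For fixed $r$, Eq. (13) gives
$$h|n-r\rangle=\frac{4r+2}{n}|n-r\rangle+O(n^{-2}). \tag{16}$$
In this state $\langle X_2\rangle$ and $\langle X_3\rangle$ are $O(1/n)$, so it becomes orthogonal to its two rotated copies as $n\to\infty$. The three symmetry-adapted sums of these states thus give an eigenvalue $(4r+2)/n+O(n^{-2})$ in each sector.

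There are no other eigenvalues of order $1/n$. Indeed, a corresponding unit eigenvector in a sector has $\langle X_1\rangle=1/3$ and $\langle X_1(1-X_1)\rangle=O(1/n)$. Its weight on the states $|n-r\rangle$ with $r\le r_1$ is then at least $1/3-O(1/r_1)$. By (16), only one $r$ can retain weight in the limit, so the eigenvector tends to the corresponding symmetry-adapted sum. As the spacing is about $4/n$, the eigenvectors lie within $O(1/n)$ of these sums.

Let $\chi=\mathcal R|n-l\rangle$ and $\chi'=\mathcal R^2|n-l\rangle$. The $(l+1)$th $A$ and $E$ levels, with eigenvalues $e_A$ and $e_E$, have exact eigenvectors
$$\psi_A=|n-l\rangle+\chi+\chi'+O(1/n),\qquad \psi_E=2|n-l\rangle-\chi-\chi'+O(1/n). \tag{17}$$
Since $h$ changes $j$ by $0$ or $\pm2$, we keep only sites $j\equiv n-l \pmod 2$. On these $\chi_j=\chi'_j$, because exchanging sublattices 1 and 2 acts as $(-1)^{n-j}$ and inverts $\mathcal R$.

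Choose sites $j_0=y\sqrt n+O(1)$ and $j_1=n-r_1$. Below, $\simeq$ means that the ratio tends to 1 when first $n\to\infty$ and then $y,r_1\to\infty$.

Truncate $h$ to the sites $j>j_0$. By (16) the truncation has an eigenvalue $e_D=(4l+2)/n+O(n^{-2})$, with unit eigenvector $\varphi$. On these sites $X_1(1-X_1)\ge y^2/(Cn)$ unless $n-j\le y^2$. Together with (16), this gives $\varphi=|n-l\rangle+O(1/y)+o(1)$.

Write $b_j=\langle j|q|j-2\rangle=d_jd_{j-1}/2$. Any eigenvector $\psi$ of $h$, with eigenvalue $e$, satisfies exactly
$$(e-e_D)\langle\varphi|\psi\rangle=-b_{j_0+2}\,\varphi_{j_0+2}\,\psi_{j_0}.$$
We shall see that $\chi_{j_0}$ is of order $n^{-1/4}$, which dominates the errors in (17). Subtracting the identities for $\psi_A$ and $\psi_E$ therefore gives
$$|e_A-e_E|\simeq3\,|b_{j_0+2}\,\varphi_{j_0+2}\,\chi_{j_0}| . \tag{18}$$

*The factor $\chi_{j_0}$.* Let $\chi^{(r)}=\mathcal R|n-r\rangle$. The stretched $6j$ symbol [8] gives
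$$|\chi^{(0)}_j|=\frac{\sqrt{(2j+1)(2n+1)}\;(n!)^2}{(n-j)!\,(n+j+1)!}. \tag{19}$$
Apply $2X_1=1-X_2-\mathcal RD\mathcal R^{-1}$ to $\chi^{(r)}$. At $j=j_0$ and $n\to\infty$ this becomes the Laguerre recurrence
$$2y^2\chi^{(r)}=(2r+1)\chi^{(r)}-(r+1)\chi^{(r+1)}-r\chi^{(r-1)} .$$
So $\chi^{(l)}_{j_0}/\chi^{(0)}_{j_0}\to L_l(2y^2)$. With $\bar x=y/\sqrt n$, we obtain
$$|\chi_{j_0}|\simeq2\bar x^{1/2}e^{-y^2}(2y^2)^l/l! . \tag{20}$$

*The factor $\varphi_{j_0+2}$.* Set $\hbar=1/(n+1)$, $x=\hbar(j+\frac12)$, $r=n-j$ and $b(x)=(1-x^2)^2/8$. From (13),
$$b_{j+1\pm1}=b(x\pm\hbar)\,[1+O(j^{-2}+r^{-2})],\qquad q_{jj}=x^4+6b(x)+O(j^{-2}).$$
Define $t=\sqrt{1+3x^2}$ and
$$\sinh\zeta=\frac{2x}{\sqrt{1-x^2}},\qquad g=x(1-x^2)t,\qquad \Xi=\Big(\frac{t-1}{t+1}\Big)^{1/2}\Big(\frac{2+t}{2-t}\Big)^{1/4}.$$
These satisfy $2b\cosh2\zeta=1-x^4-6b$, $\ 2b\sinh2\zeta=g$ and $(\ln\Xi)'=1/g$. Consequently
$$\phi=g^{-1/2}\,\Xi^{-2l-1}\exp\Big(-\frac1\hbar\int_x^1\zeta\,dx\Big) \tag{21}$$
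solves the eigenvalue recurrence through first order in $\hbar$.

The $k$th derivatives ($k\ge1$) of $\zeta,\ln b,\ln g,\ln\Xi$ are $O([x(1-x)]^{-k})$, and $be^{2\zeta}=O(1-x)$. Taylor's theorem therefore gives
$$b_j\phi_{j-2}+b_{j+2}\phi_{j+2}=(1-e_D-q_{jj}+\varepsilon_j)\phi_j,\qquad \varepsilon_j=O\Big(\frac1{j^2}+\frac1{nr}\Big).$$
Since $g$ is comparable to $jr/n^2$,
$$\sum_{j_0<j\le j_1}|\varepsilon_j|/g_j=O(y^{-2}+r_1^{-1})+o(1). \tag{22}$$

Write $\varphi=\phi\eta$, with $\eta_{j_0}=0$. Summing the recurrence twice gives
$$\eta_j=b_{j_0+2}\varphi_{j_0+2}\phi_{j_0}\,\Sigma(j_0,j)-\sum_{j_0<i<j}\varepsilon_i\phi_i^2\eta_i\,\Sigma(i,j),\qquad \Sigma(i,j)=\sum_{i<k\le j}\frac1{b_k\phi_k\phi_{k-2}} .$$
By (21), the $k$th term of $\Sigma$ equals $(g\phi^2)^{-1}_{k-2}-(g\phi^2)^{-1}_k$, with relative error $O[n/k^2+1/(n-k)]$. So $\Sigma$ telescopes, and $\phi_i^2\Sigma(i,j)\le2/g_i$. By (22), the sum over $i$ is then a vanishing fraction of $\max|\eta|$. Therefore
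$$\eta_{j_1-2}\simeq\eta_{j_1}\simeq b_{j_0+2}\varphi_{j_0+2}/(g\phi)_{j_0}. \tag{23}$$

In particular $\varphi_{j_1-2}/\varphi_{j_1}=O(1/n)$. Running the exact recurrence upward from $j_1$ gives, for $l<r\le r_1$,
$$\frac{\varphi_{n-r}}{\varphi_{n-r+2}}=\frac{r(r-1)}{8n(r-l)}[1+o(1)].$$
Hence, with $r=r_1$ and $i=(r-l)/2$, Stirling's formula and (21) give
$$\varphi_{j_1}\simeq\frac{r!}{l!\,i!\,(16n)^i}\simeq\frac{\sqrt2\,(8n)^l}{l!}\Big(\frac r{8n}\Big)^{\frac{r+l}2}e^{-r/2},\qquad \phi_{j_1}\simeq\frac{3^{3(2l+1)/4}}{\sqrt{32}}\Big(\frac r{8n}\Big)^{\frac{r+l}2}e^{-r/2}.$$
Thus $\eta_{j_1}\simeq8\,(8n)^l\,3^{-3(2l+1)/4}/l!$.

At the other end, integration by parts gives $\int_0^1\zeta\,dx=\int_0^1 2\,dx/[(1+x)t]=\ln3$, so
$$(g\phi)_{j_0}\simeq\bar x^{1/2}\,3^{-n-1}e^{y^2}\,(3^{3/4}\bar x/2)^{-2l-1}.$$
Inserting these values with (20) and (23) into (18), all dependence on $y$ and $r_1$ cancels:
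$$|e_A-e_E|=\frac{32}{3\sqrt3}\,3^{-n}\,\frac{(64n^2/27)^l}{(l!)^2}\,[1+o(1)]. \tag{24}$$

***Splittings on the lattice —*** To restore $B$, we first show that it is nearly constant in the wells.

**Lemma 3.** *Let $O$ have rank at most $\rho$ and commute with the total spin and with $\mathcal R$. There is a number $\bar O$ such that, on $\mathcal V_0$,*
$$\|(O-\bar O)\psi\|\le C^{\rho}\|O\|\,(\|h\psi\|+\|\psi\|/n).$$

*Proof.* Normalize $\|O\|=1$ and put $a_j=(n+1-j)/n$. Use Lemma 1 to expand $O$ in words in $\mathbf S_1+\mathbf S_2$, $\mathbf S_3+\mathbf S_4$, $\mathbf T_{12}$ and $\mathbf T_{34}$, each divided by $n$. Apply a word to $|j\rangle$ and project onto singlets. There are three cases.

- A word with exactly one $\mathbf T$ leaves $j_{12}\ne j_{34}$, and contributes nothing.
- Each factor $\mathbf T/n$ has norm $O(\sqrt{(\rho+1)a_j})$ on the states reached. A word with two or more such factors contributes $O(C^\rho a_j)$.
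- A word with no $\mathbf T$ is diagonal. On a singlet, $\mathbf S_3+\mathbf S_4$ can be traded for $-(\mathbf S_1+\mathbf S_2)$. The value of the word is then a normalized trace in spin $j$, and so an average over coherent states. In a coherent state each letter fluctuates by $O(n^{-1/2})$ about its mean. A word of length $k$ therefore equals a fixed number of modulus at most 1 times $(j/n)^k$, up to $O(C^\rho/n)$. This is a constant plus $O(C^\rho a_j)$.

Now $O$ changes $j$ by at most $\rho$, and $a_j\le C\langle j|1-X_1|j\rangle$. Hence $\|(O-\bar O)\psi\|\le C^\rho\|(1-X_1)\psi\|$ for some number $\bar O$. By rotation the same holds for $X_2$ and $X_3$. Writing $\psi=\sum_aX_a\psi$, we get
$$\|(O-\bar O)\psi\|\le C^\rho\sum_a\|X_a(1-X_a)\psi\| .$$

It remains to bound $Y=X_1(1-X_1)$. The off-diagonal entries of $h$ are $O(a_j^2)$, and the increments of $Y^{1/2}$ are $O(n^{-1}a_j^{-1/2})$. So $[Y^{1/2},[Y^{1/2},h]]$ has norm $O(n^{-2})$. Since $h\ge Y$,
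$${\rm Re}\langle Y\psi|h\psi\rangle\ge\|Y\psi\|^2-Cn^{-2}\|\psi\|^2 .$$
This gives $\|Y\psi\|\le\|h\psi\|+C\|\psi\|/n$, and the lemma follows. ∎

*Proof of Theorem II.* Take $n$ large, and let $\theta$ range over the complex disc $|\theta|<2\lambda_l/\lambda$, with $\lambda_l\le\lambda_0$ small. By (12) and Lemma 3, there is an analytic scalar $\bar B(\theta)$ with
$$\|(B-\bar B)\psi\|\le C\lambda_l\,(\|h\psi\|+\|\psi\|/n).$$
On the circle $|z-(4l+2)/n|=1/n$ we have $\|(h-z)^{-1}\|\le2n$ and $\|h(h-z)^{-1}\|\le8l+7$. So, for $\lambda_l$ small enough, $h-B+\bar B$ has exactly one eigenvalue inside this circle in each sector, and it is analytic in $\theta$ [7].

The eigenvalues in the sectors $\omega$ and $\omega^2$ agree for real $\theta$, and hence for all $\theta$. Let $\delta(\theta)$ be their difference from the eigenvalue in the sector $\mathcal R=1$. Then $|\delta|\le2/n<1$. Moreover $\delta$ has no zero in the disc, since a zero would produce a three-dimensional eigenspace, contrary to Lemma 2.

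Thus $-\ln|\delta(\theta)|$ is a positive harmonic function. Harnack's inequality gives
$$\ln|\delta(1)|=[1+O(\lambda)]\,\ln|\delta(0)| .$$
By (24), $\ln|\delta(0)|=O(n)$, so $|\delta(1)|=|\delta(0)|\,e^{O(\lambda n)}$. Levels do not cross for real $\theta$, so $\delta_l=\frac12\tilde Kc^2|\delta(1)|$, which is (5).

Finally, by Schwarz's lemma each of these eigenvalues moves by $O(\lambda/n)$ between $\theta=0$ and $1$. With (16), this gives the stated spacing. ∎

***Comparison to diagonalizations —*** The table lists (4) for the $s=1/2$ clusters diagonalized in Refs. [2,3].

| Cluster | $n$ | Labels | Degeneracies |
|---|---|---|---|
| Triangular, $N=16$ | 4 | $A_1,E,E$ | 1, 2, 2 |
| Triangular, $N=28$ | 7 | $E,A,A,E,E$ | 2, 1, 1, 2, 2 |
| fcc, $N=32$ | 8 | $A_1,E,E,A_2,A_1,E$ | 1, 2, 2, 1, 1, 2 |

These are the patterns reported in Refs. [1,3]. (The parity rule in the text of the preprint of Ref. [1] has even and odd interchanged relative to its own table.) For $n=3$, the order $E,A_1,A_2$ agrees with the closed forms of Ref. [4].

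The hopping amplitude used in Ref. [1] is $t_{Cl}=\delta_l/3$. For $N=28$ and $(J_1,J_2)=(1,0.7)$, one has $\tilde K=1.55\times10^{-3}$, and (5) without its correction factor gives $t_{C0}=0.0017$. Reference [1] lists $0.0018$ from diagonalizing the four-spin model, and $0.00062$ from its estimated prefactor. The lattice value is $0.0003$, but that cluster does not have small $\lambda$.

***Summary and discussion —*** We have shown that the clustering pattern is exact for the biquadratic model at every spin, including the levels near the saddle energy, where the two families of Bohr–Sommerfeld orbits meet. The pattern survives all higher orders for $\lambda$ below a constant. For small $\lambda$ the low collinear splittings are $\tilde K\,3^{-n[1+O(\lambda)+o(1)]}$, and their prefactor is given by (5) when $\lambda n\to0$.

The weighted norms in Lemma 2 are related to the Combes–Thomas method [11]. Analytic continuation has been used to bound magnetic double-well splittings from below, outside an exceptional set of parameters [12]. Here Lemma 2 excludes complex zeros, so no exceptional set arises.

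Symmetry alone does not protect the pattern. The operator
$$q-\frac{c^2}{8n(n-1)}[X_1,D]^2$$
is invariant under all permutations of the sublattices, and the added term is bounded uniformly in $n$. By (13), the entry joining $|n\rangle$ to $|n-2\rangle$ cancels, so $|n\rangle$ and its two rotated copies are eigenvectors. By (19) their overlaps have modulus $1/\binom{2n}{n}$, so they are linearly independent. This level is at least threefold degenerate, and some smallness condition is therefore needed in Lemma 2.

The constants $\lambda_0$ and $\lambda_l$ are small, and we have not evaluated them. The lattice theorems do not reach the triangular $J_1$–$J_2$ model with $N>16$, nor the limit $N\to\infty$ at fixed short-range couplings, where inhomogeneous tunneling is expected [1]. For the $A_1,A_2$ pairs near the top of the band, we have determined the sign of the splitting but not its size.

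**References**

[1] C. L. Henley and N.-G. Zhang, Phys. Rev. Lett. **81**, 5221 (1998); arXiv:cond-mat/9807150.

[2] P. Lecheminant, B. Bernu, C. Lhuillier, and L. Pierre, Phys. Rev. B **52**, 6647 (1995).

[3] N.-G. Zhang, C. L. Henley, C. Rischel, and K. Lefmann, Phys. Rev. B **65**, 064427 (2002); arXiv:cond-mat/0106384.

[4] S. Ghassemi Tabrizi and T. D. Kühne, arXiv:2405.00214.

[5] E. Keçecioğlu and A. Garg, Phys. Rev. B **67**, 054406 (2003).

[6] M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015), Sec. 5; arXiv:1312.7873.

[7] C. Bloch, Nucl. Phys. **6**, 329 (1958); T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[8] A. R. Edmonds, *Angular Momentum in Quantum Mechanics* (Princeton, 1957), Chaps. 6 and 7.

[9] V. X. Genest, L. Vinet, and A. Zhedanov, J. Phys. Conf. Ser. **512**, 012011 (2014).

[10] C. Herring, Rev. Mod. Phys. **34**, 631 (1962); P. A. Braun, Rev. Mod. Phys. **65**, 115 (1993).

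[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] C. L. Fefferman, J. Shapiro, and M. I. Weinstein, arXiv:2511.13470.
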